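\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\good}{\texttt{good}}
\newcommand{\bad}{\texttt{bad}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\dist}{dist}

\title{Orthant-Wise Quasi-Newton for $L1$-Regularized Problems:\\ Convergence Rates and a Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The orthant-wise limited-memory quasi-Newton method (OWL-QN) is a standard solver for $L1$-regularized learning. Its original convergence proof is flawed, and guarantees have since been obtained only after changing the algorithm.

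We determine when the unchanged method converges. We show that (i) if its quasi-Newton matrices have bounded eigenvalues, it converges at rate $O(1/k)$ for convex losses and linearly for strongly convex ones, with constants independent of the dimension. We then show that (ii) for least squares, logistic regression and log-linear models it converges linearly with the usual L-BFGS matrices, with no assumption on their eigenvalues or on the rank of the data.

Finally, (iii) convergence under convexity and smoothness alone, as originally claimed, is false. For every memory size $m\ge2$ we construct a loss in two variables on which the iterates converge to a point that is not optimal.
\end{abstract}

\section{Introduction}

OWL-QN \citep{andrew2007} extends L-BFGS to objectives $f(x)+\lambda\norm{x}_1$. It uses the fact that the $L1$ norm is linear on each orthant. An iteration picks an orthant, takes a quasi-Newton step, and stops at zero every coordinate that would change sign. No subproblem is solved, so an iteration costs about as much as in L-BFGS. The method is implemented in widely used libraries such as libLBFGS, CRFsuite and Spark MLlib.

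\paragraph{Convergence of OWL-QN.}
\citet{andrew2007} claimed convergence whenever $f$ is convex, bounded below and has a Lipschitz gradient. Their proof was later found to be flawed; see the account of \citet{gong2015}. There are two obstacles. First, the direction may obtain nearly all of its descent from coordinates that are already close to zero. These are stopped at once, and the step makes almost no progress. Second, without strong convexity the L-BFGS matrices have no evident upper bound. To our knowledge the convergence of the original method has remained open, even for strongly convex $f$.

\paragraph{Good and bad steps.}
\citet{karimireddy2019} met the first obstacle in greedy coordinate descent. They linearize the regularizer with the subgradient of least norm, forbid coordinates from crossing the origin, and call a step {\bad} when it is cut short. A {\bad} step leaves its coordinate at zero, from where the next step on it is {\good}. Starting at the origin, at most half of the steps are therefore {\bad}.

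OWL-QN has the same two design features, but the count does not carry over, since one step can move all $n$ coordinates away from zero. We keep the idea and replace the count by a potential: the norm of the part of the steepest descent direction that points towards zero. A {\bad} step uses up this potential. Only a change in $\nabla f$ can restore it, and such a change forces a decrease in the objective.

\paragraph{Contributions.}
We analyze OWL-QN as published, with no added steps.
\begin{itemize}
\item[i)] For any matrices with bounded eigenvalues we prove sublinear and linear rates that do not depend on $n$ (Theorem~\ref{thm:bounded}). This covers L-BFGS on all smooth strongly convex losses.
\item[ii)] For a class containing Lasso, logistic regression and conditional random fields, we remove the eigenvalue assumption and prove linear convergence of the values and of the iterates (Theorem~\ref{thm:lbfgs}).
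\item[iii)] We disprove the original claim for every memory size $m\ge2$ (Theorem~\ref{thm:counter}). The same example shows that L-BFGS with backtracking can fail on a smooth convex function.
\end{itemize}

\paragraph{Related Literature.}
The closest work is that of \citet{gong2015}. Their variant mOWL-QN switches to a proximal gradient step when coordinates approach zero, and they prove its convergence for matrices with bounded eigenvalues. Other convergent orthant-based methods also add corrections or proximal gradient steps \citep{byrd2016,keskar2016,chen2017}, in the tradition of the enlarged active sets of \citet{bertsekas1982}. Proximal quasi-Newton methods avoid truncation by solving a subproblem at each iteration (see e.g.\ \citealp{vomdahl2026}). Counting truncated steps is also the basis of the analysis of away steps by \citet{lacoste2015}.

For smooth problems with a Wolfe line search, BFGS converges on convex functions \citep{powell1976} and L-BFGS on strongly convex ones \citep{liu1989}. The counterexamples known to us use functions that are nonconvex \citep{dai2002,diao2026} or nonsmooth \citep{asl2021}. As in \citet{dai2002} and \citet{bolte2022}, we first design the trajectory and then fit a function to it.

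\section{Setup}\label{sec:setup}

We consider, for $\lambda>0$,
\begin{equation}\label{eq:problem}
\min_{x\in\R^n}\big[F(x):=f(x)+\lambda\norm{x}_1\big].
\end{equation}
Throughout, $f$ is convex, $\nabla f$ is $L$-Lipschitz on $\R^n$, and the level set $\cL:=\{x:F(x)\le F(x_0)\}$ is bounded. The last condition holds whenever $f$ is bounded below. We write $\norm{\cdot}$ for the Euclidean norm, $F^\star$ for the optimal value, $X^\star$ for the set of minimizers, and $R:=\max_{x\in\cL}\dist(x,X^\star)$.

For $s=x'-x$ and $y=\nabla f(x')-\nabla f(x)$ we use the standard inequalities \citep[Theorem 2.1.5]{nesterov2004}
\begin{equation}\label{eq:smooth}
\frac{\norm{y}^2}{2L}\le f(x')-f(x)-\nabla f(x)^\top s\le\frac L2\norm{s}^2,
\qquad \norm{y}^2\le L\,s^\top y .
\end{equation}
Our second result concerns the following class.

\begin{definition}[structured loss]\label{def:structured}
The loss $f$ is \emph{structured} if there are an orthogonal projector $P$ and $\mu\in(0,L]$ such that $(I-P)\nabla f$ is constant on $\R^n$ and
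\[
(\nabla f(x')-\nabla f(x))^\top(x'-x)\ge\mu\norm{P(x'-x)}^2\qquad\text{for all }x,x'\in\cL .
\]
\end{definition}

Strongly convex losses are structured, with $P=I$. So is every convex $C^2$ loss whose Hessian has the same kernel at all points: let $P$ project onto the orthogonal complement of the kernel, and use the compactness of $\cL$. This includes least squares and logistic regression with any data matrix. It also includes multinomial regression and conditional random fields, whose Hessians are sums of covariance matrices of distributions with fixed finite supports.

\section{The OWL-QN Method}\label{sec:method}

Let $v(x)$ be minus the element of least norm in $\partial F(x)$, and let $\xi(x)$ be the orthant it selects:
\[
v(x)_j=\begin{cases}-\nabla_jf(x)-\lambda\sign(x_j),&x_j\ne0,\\ -S_\lambda(\nabla_jf(x)),&x_j=0,\end{cases}
\qquad
\xi(x)_j=\begin{cases}\sign(x_j),&x_j\neq0,\\ \sign(v(x)_j),&x_j=0.\end{cases}
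\]
Here $S_\lambda(a)=\sign(a)\max\{|a|-\lambda,0\}$. Observe that
\begin{equation}\label{eq:lin}
v(x)_j=-\nabla_jf(x)-\lambda\,\xi(x)_j\qquad\text{whenever }\xi(x)_j\ne0 .
\end{equation}
For vectors $a,b$, let $\pi(a;b)_j$ equal $a_j$ if $a_jb_j>0$, and $0$ otherwise. The method is stated in Algorithm~\ref{alg:owl}.

\begin{algorithm}[h]
\caption{OWL-QN \citep{andrew2007}}\label{alg:owl}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $x_0\in\R^n$ and $\beta,\gamma\in(0,1)$.
\FOR{$k=0,1,\dots$, until $v_k:=v(x_k)$ is zero}
\STATE $d_k:=H_kv_k$ for a symmetric matrix $H_k\succ0$, and $p_k:=\pi(d_k;v_k)$.
\STATE Let $x_k(\alpha):=\pi(x_k+\alpha p_k;\xi(x_k))$.
\STATE Let $\alpha_k$ be the first of $1,\beta,\beta^2,\dots$ with $F(x_k(\alpha))\le F(x_k)-\gamma\,v_k^\top(x_k(\alpha)-x_k)$.
\STATE $x_{k+1}:=x_k(\alpha_k)$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

We write $s_k:=x_{k+1}-x_k$, $y_k:=\nabla f(x_{k+1})-\nabla f(x_k)$ and $\Delta_k:=F(x_k)-F(x_{k+1})$. If the method stops, it has found a minimizer, so we assume that it runs forever.

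The \emph{L-BFGS matrices} with memory $m$ are defined as follows. Among the last $m$ pairs $(s_i,y_i)$, keep those with $s_i^\top y_i>0$; the update is undefined for the others. If there are none, $H_k=I$. Otherwise start from $\omega I$, where $\omega=s^\top y/\norm{y}^2$ for the newest pair kept, and apply
\begin{equation}\label{eq:bfgs}
H\mapsto V^\top HV+\frac{ss^\top}{s^\top y},\qquad V=I-\frac{ys^\top}{s^\top y},
\end{equation}
for each pair from oldest to newest.

The next lemma collects the basic properties of a step. We drop the index $k$ and put
\[
s(\alpha):=x(\alpha)-x,\qquad G(\alpha):=v^\top s(\alpha),\qquad D(\alpha):=f(x(\alpha))-f(x)-\nabla f(x)^\top s(\alpha).
\]

\begin{lemma}\label{lem:basic}
For every $\alpha>0$:
\begin{itemize}
\item[(a)] Each $s_j(\alpha)$ is zero or has the sign of $v_j$. Its absolute value is nondecreasing in $\alpha$ and at most $\alpha|p_j|$, with equality unless $x_j\neq0=x_j(\alpha)$.
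\item[(b)] $F(x)-F(x(\alpha))=G(\alpha)-D(\alpha)$. So $\alpha$ passes the test if and only if $D(\alpha)\le(1-\gamma)G(\alpha)$.
\item[(c)] $v^\top p\ge v^\top Hv$ and $\norm{p}^2\le\norm{H}\,v^\top Hv$.
\end{itemize}
\end{lemma}

The proof is in Appendix~\ref{app:bounded}. For small $\alpha$ we have $G(\alpha)=\alpha v^\top p>0$ and $D(\alpha)=O(\alpha^2)$, so the line search terminates.

\section{Convergence Rates}\label{sec:rates}

Call coordinate $j$ \emph{inward} at $x$ if $x_jv(x)_j<0$. Only inward coordinates can be stopped at zero. Our potential is
\[
I_k:=\Big(\sum_{j\text{ inward at }x_k}(v_k)_j^2\Big)^{1/2}\le\norm{v_k}.
\]
For the usual initialization $x_0=0$ we have $I_0=0$.

\subsection{Rates for bounded matrices}

\begin{theorem}\label{thm:bounded}
Suppose that $hI\preceq H_k\preceq\kappa hI$ for all $k$, where $h>0$. Define
\[
M:=\frac4\gamma\Big(\frac1h+\frac{L\kappa}{(1-\gamma)\beta^2}+36L\kappa^2\Big),
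\qquad E_k:=F(x_k)-F^\star+\frac{8\kappa}{M}I_k^2 .
\]
Then $E_{k+1}\le E_k-\norm{v_k}^2/M$ for all $k$, and for $k\ge1$
\[
F(x_k)-F^\star\le\frac{\max\{4MR^2,\,16\kappa E_0\}}{k}.
\]
If in addition $\norm{v(x)}^2\ge2\mu(F(x)-F^\star)$ on $\cL$ for some $\mu>0$, then
\[
F(x_k)-F^\star\le E_k\le\Big(1-\frac{2\mu}{M+16\kappa\mu}\Big)^kE_0 .
\]
\end{theorem}

\begin{remark}\label{rem:cautious}
The L-BFGS matrices satisfy the hypothesis whenever all pairs used obey $s^\top y\ge\varepsilon\norm{s}^2$ for a fixed $\varepsilon>0$. The lower bound is Lemma~\ref{lem:form}(a) below. For the upper bound, $\omega$ and $\norm{s}^2/s^\top y$ are at most $1/\varepsilon$, and $\norm{V}\le1+\sqrt{L/\varepsilon}$. If $f$ is $\mu$-strongly convex, this holds with $\varepsilon=\mu$, and so does the last hypothesis of the theorem. We obtain a linear rate that depends on $L,\mu,m,\beta,\gamma$ only. For any other convex $f$, the condition can be enforced by discarding pairs, as in the cautious updates of \citet{li2001}.
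\end{remark}

\begin{remark}
No such decrease holds for $F$ alone. Take $n=1$, $f(x)=\frac12(x-2)^2$, $\lambda=1$, $H_0=1$ and $x_0=-\varepsilon$. Then $v_0>3$, but the step ends at $0$ and gains only $O(\varepsilon)$.
\end{remark}

\paragraph{Proof sketch.}
Let $z_k$ be the norm of $v_k$ on the coordinates that step $k$ sends to zero. If $z_k$ is small compared with $\norm{v_k}$, the step is {\good}, and the usual Armijo argument gives $\Delta_k\gtrsim\norm{v_k}^2$. Otherwise it is {\bad}. In both cases
\[
I_{k+1}\le\sqrt{I_k^2-z_k^2}+\norm{y_k},
\]
because a coordinate at zero is not inward, and a coordinate leaving zero moves along $v_k$. Convexity and the line search give $\norm{y_k}^2\lesssim\Delta_k$. Hence every step decreases a combination of $F$ and $I^2$. The full proof is in Appendix~\ref{app:bounded}.

\subsection{Linear convergence with L-BFGS matrices}

When there are more features than samples, $f$ is flat in many directions. A step close to such a direction makes the next L-BFGS matrices very large. The following theorem shows that this does no harm.

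\begin{theorem}\label{thm:lbfgs}
Let $f$ be structured, and run Algorithm~\ref{alg:owl} with the L-BFGS matrices, for any $m\ge1$ and $\beta,\gamma\in(0,1)$. There are $x^\star\in X^\star$, $C>0$ and $q\in(0,1)$ such that for all $k$,
\[
F(x_k)-F^\star\le Cq^k\qquad\text{and}\qquad\norm{x_k-x^\star}\le Cq^k .
\]
\end{theorem}

\begin{remark}
Unlike those of Theorem~\ref{thm:bounded}, these constants depend on polyhedral condition numbers of the data, and hence possibly on $n$.
\end{remark}

\paragraph{Proof sketch.}
The sign alignment $p_k=\pi(d_k;v_k)$ is the key. There are finitely many sign patterns, so an aligned step that is nearly flat has slope bounded away from zero. If the matrix is large, some stored step is nearly flat, and so correlates with the direction $v$ of its own iteration. If $v$ has changed little since then, $v_k^\top H_kv_k$ is comparable to $\norm{H_k}$, and $p_k$ makes a good angle with $v_k$. If $v$ has changed a lot, a recent step had large $z_i$ or large $\norm{y_i}$, and the potential pays for step $k$. This gives $v_k\to0$. From then on nearly flat steps are impossible, and Theorem~\ref{thm:bounded} applies. See Appendix~\ref{app:lbfgs}.

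\section{Failure for General Convex $f$}\label{sec:counter}

Some assumption beyond smoothness and convexity is needed.

\begin{theorem}\label{thm:counter}
Let $m\ge2$, $\beta\in(0,1)$, $\gamma\in(0,\frac12]$ and $\lambda>0$. There is a separable, convex and coercive $f\colon\R^2\to\R$ with Lipschitz gradient on which Algorithm~\ref{alg:owl}, with the L-BFGS matrices and $x_0=(1,1)$, behaves as follows. Every pair has $s_k^\top y_k>0$, the iterates converge, and
\[
F(x_k)-F^\star\ge\tfrac12\qquad\text{for all }k .
\]
\end{theorem}

\begin{remark}
In the example neither projection $\pi$ changes its argument. The same iterates are therefore produced by plain L-BFGS with backtracking on a smooth convex function. In particular, no correction that acts only near the coordinate hyperplanes can repair the method.
\end{remark}

\paragraph{Proof sketch.}
Write $x=(u,w)$. Along the trajectory the slope in $w$ stays above $1$ and the slope in $u$ tends to $0$. We choose the curvatures so that L-BFGS nevertheless turns its direction ever closer to the $u$-axis. Beyond the limit of the $u$-coordinates, $f$ rises quadratically. Longer trial steps hit this wall and are rejected. Accepted steps never reach it, so it never enters the matrices. The construction is in Appendix~\ref{app:counter}.

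\section{Concluding Remarks}

Of the two obstacles to the convergence of OWL-QN, truncation at zero is harmless and costs no factor of $n$. Unbounded matrices can cause failure, but not on the standard regression and log-linear losses. For other convex losses, discarding pairs of very small curvature is enough to guarantee convergence.

Two questions remain. Our counterexample needs $m\ge2$, and we do not know whether memory one can fail. Its steps also violate the Wolfe curvature condition, so it does not decide whether L-BFGS with a Wolfe line search converges on all smooth convex functions.

\newpage
\appendix
\part*{Appendix}

\section{Theoretical Analysis for Bounded Matrices}\label{app:bounded}

We omit the index $k$ when only one step is involved, and mark quantities at $x_{k+1}$ by a plus sign.

\paragraph{Proof of Lemma~\ref{lem:basic}.}
(a) Each $p_j$ is zero or has the sign of $v_j$. If $x_j=0$, then $x_j(\alpha)=\alpha p_j$. If $x_j\ne0$, the coordinate moves at velocity $p_j$ and stops if it reaches zero.

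(b) We have $\norm{x}_1=\xi^\top x$ and $\norm{x(\alpha)}_1=\xi^\top x(\alpha)$. By \eqref{eq:lin}, $v$ agrees with $-\nabla f(x)-\lambda\xi$ on the support of $s(\alpha)$. Hence $F(x(\alpha))-F(x)=D(\alpha)+(\nabla f(x)+\lambda\xi)^\top s(\alpha)=D(\alpha)-G(\alpha)$.

(c) Passing from $d$ to $p$ deletes only entries with $v_jd_j\le0$. So $v^\top p\ge v^\top d$ and $\norm{p}^2\le v^\top H^2v\le\norm{H}\,v^\top Hv$. \qed

\subsection{Good and Bad Steps}

\begin{definition}[{\good} and {\bad} steps]
Let $Z:=\{j:x_j\neq0=x^+_j\}$ and $z:=(\sum_{j\in Z}v_j^2)^{1/2}$. The step is {\good} if $z\norm{p}\le\frac12v^\top p$, and {\bad} otherwise.
\end{definition}

\begin{lemma}[Progress of one step]\label{lem:step}
Suppose that $v^\top p\ge h\norm{v}^2$ and $(v^\top p)^2\ge\norm{v}^2\norm{p}^2/\kappa$. Then
\[
\norm{v}^2\le\frac2\gamma\Big(\frac1h+\frac{L\kappa}{(1-\gamma)\beta^2}\Big)\Delta+4\kappa z^2 .
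\]
\end{lemma}
\begin{proof}
If the step is {\bad}, then $z>v^\top p/(2\norm{p})\ge\norm{v}/(2\sqrt\kappa)$, which suffices.

Suppose it is {\good}, and let $\alpha$ be the accepted step size. By Lemma~\ref{lem:basic}(a),
\[
G(\alpha)\ge\alpha\sum_{j\notin Z}v_jp_j\ge\alpha\big(v^\top p-z\norm{p}\big)\ge\tfrac\alpha2\,v^\top p .
\]
If $\alpha=1$, then $\Delta\ge\gamma G(1)\ge\gamma h\norm{v}^2/2$. If $\alpha<1$, then $\alpha/\beta$ was rejected. Since $G$ is nondecreasing,
\[
\frac{L\alpha^2}{2\beta^2}\norm{p}^2\ge D(\alpha/\beta)>(1-\gamma)G(\alpha/\beta)\ge(1-\gamma)\tfrac\alpha2\,v^\top p .
\]
Thus $\alpha>(1-\gamma)\beta^2\,v^\top p/(L\norm{p}^2)$, and $\Delta\ge\gamma G(\alpha)\ge\gamma(1-\gamma)\beta^2\norm{v}^2/(2L\kappa)$.
\end{proof}

\subsection{Paying for the Bad Steps}

The next lemma holds for any positive definite matrices.

\begin{lemma}[The potential]\label{lem:potential}
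At every step, and for every $\varepsilon>0$,
\begin{align}
\norm{y_k}^2&\le(2L/\gamma)\,\Delta_k,\label{eq:y}\\
z_k^2&\le I_k^2-I_{k+1}^2+\varepsilon\norm{v_k}^2+(1+1/\varepsilon)\norm{y_k}^2,\label{eq:z}\\
\norm{v_{k+1}-v_k}&\le2z_k+\norm{y_k}.\label{eq:v}
\end{align}
\end{lemma}
\begin{proof}
At the accepted step size, $D\le G\le\Delta/\gamma$. By \eqref{eq:smooth}, $\norm{y}^2\le2LD$. This proves \eqref{eq:y}.

Let $\iota_j:=\max\{-\sign(x_j)v_j,0\}$, so that $I_k=\norm{\iota}$. There are three kinds of coordinates.
\begin{itemize}
\item If $x_j^+\ne0$, then $\sign(x_j^+)=\xi_j$, and \eqref{eq:lin} gives $v_j^+=v_j-y_j$. Also $\iota_j=\max\{-\xi_jv_j,0\}$, since both sides vanish when $x_j=0$. Hence $\iota_j^+\le\iota_j+|y_j|$.
\item If $x_j=x_j^+=0$, then $\iota_j=\iota_j^+=0$. Moreover $|v_j^+-v_j|\le|y_j|$, because $S_\lambda$ is $1$-Lipschitz.
\item If $j\in Z$, the coordinate moved towards zero along $v_j$, so $\iota_j=|v_j|$, while $\iota_j^+=0$. Since $v^+$ has least norm, $|v_j^+|\le|\nabla_jf(x^+)+\lambda\xi_j|=|v_j-y_j|$. Hence $|v_j^+-v_j|\le2|v_j|+|y_j|$.
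\end{itemize}
The triangle inequality now gives \eqref{eq:v} and $I_{k+1}\le(I_k^2-z_k^2)^{1/2}+\norm{y_k}$. Square the latter and use $2I_k\norm{y_k}\le\varepsilon\norm{v_k}^2+\norm{y_k}^2/\varepsilon$ to obtain \eqref{eq:z}.
\end{proof}

\subsection{Convergence in the Convex and Strongly Convex Cases}

\paragraph{Proof of Theorem~\ref{thm:bounded}.}
By Lemma~\ref{lem:basic}(c), $v^\top p\ge h\norm{v}^2$ and $(v^\top p)^2/\norm{p}^2\ge v^\top Hv/\norm{H}\ge\norm{v}^2/\kappa$. So Lemma~\ref{lem:step} applies. Taking $\varepsilon=1/(8\kappa)$ in \eqref{eq:z}, and using \eqref{eq:y} and $\kappa\ge1$, we get
\[
4\kappa z_k^2\le4\kappa(I_k^2-I_{k+1}^2)+\tfrac12\norm{v_k}^2+\frac{72L\kappa^2}{\gamma}\Delta_k .
\]
Substituting into Lemma~\ref{lem:step} and rearranging,
\[
\norm{v_k}^2\le M\Delta_k+8\kappa(I_k^2-I_{k+1}^2)=M(E_k-E_{k+1}).
\]
This is the first claim.

Since $-v_k\in\partial F(x_k)$, we have $F(x_k)-F^\star\le R\norm{v_k}$. Thus $E_k\le R\norm{v_k}+8\kappa\norm{v_k}^2/M$. One of these two terms is at least $E_k/2$, so
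\[
E_k-E_{k+1}\ge\min\Big\{\frac{E_k^2}{4MR^2},\frac{E_k}{16\kappa}\Big\}\ge\frac{E_k^2}{\max\{4MR^2,16\kappa E_0\}} .
\]
Summing $1/E_{k+1}-1/E_k\ge(E_k-E_{k+1})/E_k^2$ gives the second claim.

Under the last hypothesis, $E_k\le(\frac1{2\mu}+\frac{8\kappa}{M})\norm{v_k}^2$. Combining this with the first claim gives the linear rate. \qed

\section{Theoretical Analysis for L-BFGS Matrices}\label{app:lbfgs}

Let $f$ be structured. Write $g_0:=(I-P)\nabla f$, a constant vector. Both $\nabla f$ and $v$ are bounded on $\cL$; let $B>0$ bound their norms.

\subsection{Aligned Steps}

\begin{lemma}[Flat aligned directions are steep]\label{lem:sign}
There is $\delta>0$ with the following property. If $x\in\cL$ and each nonzero $s_j$ has the sign of $v(x)_j$, then
\[
\delta\norm{s}\le\norm{Ps}+v(x)^\top s .
\]
\end{lemma}
\begin{proof}
Let $e=\sign v(x)$ and $\xi=\xi(x)$. The admissible vectors $s$ form a closed cone $K_e$ that depends only on $e$. Put $c_\xi:=-g_0-\lambda\xi$. By \eqref{eq:lin},
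\[
v(x)^\top s=c_\xi^\top s-\nabla f(x)^\top Ps\qquad\text{for }s\in K_e .
\]
If $s\in K_e$ is nonzero and $Ps=0$, then $c_\xi^\top s=v(x)^\top s>0$. So the continuous, positively homogeneous function $N(s):=\norm{Ps}+\max\{c_\xi^\top s,0\}$ is positive on $K_e\setminus\{0\}$.

Only finitely many pairs $(e,\xi)$ arise from points of $\cL$. By compactness there is one $\delta_0>0$ with $N(s)\ge\delta_0\norm{s}$ on $K_e$ for all of them. Since $v(x)^\top s\ge0$, we also have $N(s)\le(1+B)\norm{Ps}+v(x)^\top s$. Take $\delta=\delta_0/(1+B)$.
\end{proof}

\subsection{The Size of the Matrices}

For a pair that is kept, put $\hat s:=s/\sqrt{s^\top y}$ and $\hat y:=y/\sqrt{s^\top y}$. Then $\hat s^\top\hat y=1$, and $\norm{\hat y}\le\sqrt L$ by \eqref{eq:smooth}. Since $f$ is structured, $P\hat y=\hat y$ and $\norm{P\hat s}\le1/\sqrt\mu$. Consequently $1/L\le\omega\le1/\mu$, and any two pairs satisfy $|\hat s_i^\top\hat y_j|\le\chi:=\sqrt{L/\mu}$.

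\begin{lemma}\label{lem:form}
Let $H$ be built from pairs $1,\dots,r$, oldest first, where $1\le r\le m$. Let $T:=\max_i\norm{\hat s_i}$. For every vector $g$:
\begin{itemize}
\item[(a)] $g^\top Hg\ge\norm{g}^2/((m+1)L)$. This part does not need $f$ to be structured.
\item[(b)] $g^\top Hg\ge(\hat s_i^\top g)^2/(m\chi^2)$ for every $i$.
\item[(c)] $g^\top Hg\le C_1T^2\norm{g}^2$, where $C_1:=5\chi^2(1+\chi)^{2m}$.
\end{itemize}
\end{lemma}
\begin{proof}
For $i=r,\dots,1$ define $a_i:=\hat s_i^\top(g-\sum_{j>i}a_j\hat y_j)$, and let $g':=g-\sum_ja_j\hat y_j$. Unrolling \eqref{eq:bfgs} gives
\[
g^\top Hg=\omega\norm{g'}^2+\sum_ia_i^2 .
\]
(a) Apply Cauchy--Schwarz to $g=g'+\sum_ja_j\hat y_j$, using $1/\omega\le L$ and $\norm{\hat y_j}^2\le L$.

(b) Apply Cauchy--Schwarz to $\hat s_i^\top g=a_i+\sum_{j>i}a_j\,\hat s_i^\top\hat y_j$.

(c) We have $|a_i|\le T\norm{g}+\chi\sum_{j>i}|a_j|$, and so $\sum_i|a_i|\le(1+\chi)^mT\norm{g}$ by induction. Also $T\ge1/\sqrt L$, since $\hat s^\top\hat y=1$. Therefore $\norm{g'}\le2\sqrt L(1+\chi)^mT\norm{g}$. Now use $\omega\le1/\mu$.
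\end{proof}

In particular $H_k\succeq hI$ for all $k$, with $h:=\min\{1,1/((m+1)L)\}$.

\begin{lemma}[The angle]\label{lem:angle}
There is $\kappa\ge1$ with the following property. If $\norm{v_k-v_i}\le\delta/2$ for all $i$ with $\max\{0,k-m\}\le i<k$, then $(v_k^\top p_k)^2\ge\norm{v_k}^2\norm{p_k}^2/\kappa$.
\end{lemma}
\begin{proof}
If no pair is kept, then $p_k=v_k$. Otherwise Lemmas~\ref{lem:basic}(c) and~\ref{lem:form}(c) give
\[
\frac{(v_k^\top p_k)^2}{\norm{p_k}^2}\ge\frac{v_k^\top H_kv_k}{C_1T^2}.
\]
If $T\le4/(\delta\sqrt\mu)$, the right side is at least $h\delta^2\mu\norm{v_k}^2/(16C_1)$.

If $T>4/(\delta\sqrt\mu)$, let $i$ be an iteration whose pair attains $T$. Lemma~\ref{lem:sign} applies to $x_i$ and $\hat s_i$, by Lemma~\ref{lem:basic}(a). Hence
\[
v_k^\top\hat s_i\ge v_i^\top\hat s_i-\tfrac\delta2T\ge\delta T-\tfrac1{\sqrt\mu}-\tfrac\delta2T\ge\tfrac\delta4T .
\]
By Lemma~\ref{lem:form}(b) and $\norm{v_k}\le B$, the right side is then at least $\delta^2\norm{v_k}^2/(16m\chi^2C_1B^2)$.
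\end{proof}

\subsection{Linear Convergence}

We need an error bound of a well-known type (cf.\ \citealp{luo1992}), and include its short proof. It uses the theorem of \citet{hoffman1952}: for a nonempty polyhedron given by finitely many linear constraints, the distance of any point to it is at most a constant times the largest constraint violation.

\begin{lemma}\label{lem:pl}
There is $\mu'>0$ such that $\norm{v(x)}^2\ge2\mu'(F(x)-F^\star)$ on $\cL$.
\end{lemma}
\begin{proof}
Fix $\bar x\in X^\star$. The function $Q(x):=\nabla f(\bar x)^\top(x-\bar x)+\lambda\norm{x}_1-\lambda\norm{\bar x}_1$ is a maximum of finitely many affine functions, and is nonnegative by optimality. Let $e(x):=F(x)-F^\star$. Integrating the inequality of Definition~\ref{def:structured} along a segment gives
\[
e(x)\ge\tfrac\mu2\norm{P(x-\bar x)}^2+Q(x)\qquad\text{on }\cL .
\]
If $P(x-\bar x)=0$, then $f$ is affine between $\bar x$ and $x$ with slope $g_0^\top(x-\bar x)$, and so $e(x)=Q(x)$. The nonempty polyhedron $\{x:P(x-\bar x)=0,\ Q(x)\le0\}$ is therefore contained in $X^\star$.

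By Hoffman's theorem and the boundedness of $e$ on $\cL$, we get $\dist(x,X^\star)\le C_2\sqrt{e(x)}$ on $\cL$ for some $C_2$. Finally $e(x)\le\norm{v(x)}\dist(x,X^\star)$, so $e(x)\le C_2^2\norm{v(x)}^2$.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:lbfgs}.}
We first show that for some constant $K$ and all $k$,
\begin{equation}\label{eq:window}
\norm{v_k}^2\le K\sum_{i=\max\{0,k-m\}}^{k}(\Delta_i+z_i^2).
\end{equation}
If the hypothesis of Lemma~\ref{lem:angle} holds at $k$, this follows from Lemma~\ref{lem:step}. If it fails, \eqref{eq:v} shows that the sum of $2z_i+\norm{y_i}$ over the preceding (at most $m$) steps exceeds $\delta/2$. Then
\[
\norm{v_k}^2\le B^2\le\frac{4mB^2}{\delta^2}\sum_{i=\max\{0,k-m\}}^{k-1}(2z_i+\norm{y_i})^2,
\]
and \eqref{eq:window} follows from \eqref{eq:y}.

Let $S_N:=\sum_{k\le N}\norm{v_k}^2$. Sum \eqref{eq:window} over $k\le N$, and apply \eqref{eq:z} and \eqref{eq:y}:
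\[
S_N\le K(m+1)\Big[\Big(1+\frac{2L(1+1/\varepsilon)}{\gamma}\Big)(F(x_0)-F^\star)+I_0^2+\varepsilon S_N\Big].
\]
With $\varepsilon=1/(2K(m+1))$ this bounds $S_N$ independently of $N$. Hence $v_k\to0$.

Choose $k_0$ with $\norm{v_k}\le\delta/2$ for all $k\ge k_0$. For these $k$, Lemma~\ref{lem:sign} gives $\frac\delta2\norm{s_k}\le\norm{Ps_k}$, so $\norm{\hat s_k}\le2/(\delta\sqrt\mu)$. By Lemma~\ref{lem:form}(c), the matrices $H_k$ with $k\ge k_0+m$ are uniformly bounded.

Now apply Theorem~\ref{thm:bounded} from iteration $k_0+m$ on, with Lemma~\ref{lem:pl}. It shows that $E_k$ decays geometrically, and hence so do $F(x_k)-F^\star\le E_k$ and $\norm{v_k}^2\le ME_k$. The same is true of $\norm{s_k}\le\norm{H_k}\norm{v_k}$. So $x_k$ converges at a linear rate, and its limit is a minimizer by continuity. \qed

\section{Construction of the Counterexample}\label{app:counter}

We prove Theorem~\ref{thm:counter}. The loss will be
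\[
f(u,w)=\varphi(u)+\psi(w)-\lambda(u+w),
\]
so that $F=\varphi(u)+\psi(w)$ on the positive quadrant. We first construct points $x_k=(u_k,w_k)$ and vectors $v_k=(a_k,b_k)$ that obey the L-BFGS recursion, with $y_k=v_k-v_{k+1}$ and $s_k=\alpha_kd_k$. We then choose $\varphi$ and $\psi$ so that the line search returns exactly these $\alpha_k$.

\subsection{L-BFGS in the Plane}

All directions $d_k$ will have positive entries. Write
\[
s_k=\ell_k\,(t_k,1),\qquad y_k=\ell_k\,(e_k,c_k),\qquad \rho_k:=e_kt_k+c_k,\qquad r_k:=\ell_kt_k .
\]
So $t_k$ is the ratio of the two entries of $d_k$, and $r_k$ is the step in $u$. We will have $e_k\ge0$ and $c_k>0$. The matrices do not depend on the factors $\ell_k$.

For pair $i$, put $s^\perp=(1,-t_i)$ and $y^\perp=(c_i,-e_i)$. The matrix $V$ in \eqref{eq:bfgs} annihilates $y_i$ and fixes $s^\perp$, so $V=s^\perp(y^\perp)^\top/\rho_i$. The update therefore maps a matrix $W$ to
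\begin{equation}\label{eq:plane}
\frac{(t_i,1)(t_i,1)^\top}{\rho_i}+\eta_i\,\frac{(c_i,-e_i)(c_i,-e_i)^\top}{\rho_i^2},
\qquad \eta_i:=(s^\perp)^\top Ws^\perp .
\end{equation}
When $H_{k+1}$ is built from the pairs $i_0,\dots,k$, it follows that $\eta_{i_0}=\omega(1+t_{i_0}^2)$ with $\omega=\rho_k/(e_k^2+c_k^2)$, and
\begin{equation}\label{eq:eta}
\eta_{i+1}=\frac{(t_{i+1}-t_i)^2}{\rho_i}+g_i^2\,\eta_i,\qquad g_i:=\frac{c_i+e_it_{i+1}}{c_i+e_it_i}.
\end{equation}
We write $\eta$ for the final value $\eta_k$. Note that $g_i=1$ if $e_i=0$.

We use two special cases of $d_{k+1}=H_{k+1}v_{k+1}$. In both, $(a,b)=v_{k+1}$ and $t=t_k$. If $e_k=0$, then \eqref{eq:plane} gives
\begin{equation}\label{eq:vertical}
d_{k+1}=\frac{at+b}{c_k}\,(t_{k+1},1),\qquad t_{k+1}=t+\frac{a\,c_k\,\eta}{at+b}.
\end{equation}
If $c_k=1$, it gives
\begin{equation}\label{eq:drop}
d_{k+1}=\frac{at+b}{\rho_k}\,(t-X,\ 1+Xe_k),\qquad X:=\frac{\eta\,(e_kb-a)}{\rho_k(at+b)} .
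\end{equation}

\subsection{The Trajectory}

\paragraph{Parameters.}
Let $\theta:=(1-\beta)/4$ and $R_k:=\theta^k/100$. The steps $k\ge1$ are grouped into cycles of length $m+1$, where cycle $\nu\ge1$ ends with step $\nu(m+1)$. Put $J_0:=1/4$, and for $\nu\ge1$
\[
\underline r_\nu:=\beta R_{\nu(m+1)},\qquad J_\nu:=\max\{2mJ_{\nu-1},\,1/\underline r_{\nu+1}\},\qquad T_\nu:=2mJ_\nu .
\]
Thus $J_\nu\ge1$ for $\nu\ge1$. Choose numbers $A_\nu>0$ with
\begin{equation}\label{eq:A}
A_{\nu+1}\le A_\nu/2,\qquad 12(m+3)\,T_\nu^3A_\nu\le\underline r_\nu .
\end{equation}
We will have $a_k=A_\nu$ throughout cycle $\nu$.

\paragraph{Step $0$.}
Let $x_0=(1,1)$, $v_0=(4,4)$, $\alpha_0=1$ and $v_1=(A_1,2)$. Since $H_0=I$, we get $t_0=1$, $\ell_0=4$, $e_0=1-A_1/4$ and $c_0=1/2$. In the limit $A_1\to0$ we have $\rho_0=3/2$ and $\eta=12/5$, and \eqref{eq:plane} gives $d_1=(4/15,\,52/15)$, with ratio $1/13$. We take $A_1$ so small that $\rho_0\ge1$, $t_1\in[1/20,1]$ and $(d_1)_2\ge1/2$. Then $g_0\in(0,1]$.

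\paragraph{Step sizes.}
For $k\ge1$ we will maintain
\begin{equation}\label{eq:inv}
t_k\ge1/20,\qquad (d_k)_2\ge1/2,\qquad 0<c_k\le1 .
\end{equation}
Then $(d_k)_1\ge1/40>R_k$. So we can choose $\alpha_k\in\{\beta,\beta^2,\dots\}$ such that
\[
\beta R_k<r_k\le R_k .
\]
This gives $\ell_k\le\theta^k/5$ and $\sum_{k\ge1}\ell_k\le1/15$. As $b_{k+1}=b_k-c_k\ell_k$, every $b_k$ with $k\ge1$ lies in $[1,2]$.

\paragraph{One cycle.}
Each cycle consists of one \emph{flat} step, then $m-1$ \emph{lifting} steps, and one \emph{drop} step. We show the following by induction on $\nu$, together with \eqref{eq:inv}.
\begin{itemize}
\item[(I1)] If $k$ is the first index of cycle $\nu$, then $t_i\le J_\nu$ for all $i\le k$, and $t_k\ge J_{\nu-1}/5$.
\item[(I2)] Every pair has $g_i\in(0,1]$. Every pair that is not flat has $\rho_i\ge1$.
\end{itemize}
Step $0$ starts the induction. Fix a cycle and write $A,J,T,\underline r$ for its parameters. By \eqref{eq:A}, $AT\le1$ and $(m+1)AT^2\le1$.

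\emph{The flat step.} Let $k$ be the first index of the cycle. Take $e_k=0$ and $c_k=c$, for a value $c\in(0,1]$ to be chosen. Then $\omega=1/c$. The previous flat pair is no longer in memory. So by \eqref{eq:eta}, (I1) and (I2),
\[
c\,\eta=\eta'+c\,\eta'',\qquad 0<\eta'\le2T^2,\qquad 0\le\eta''\le(m-1)T^2,
\]
where $\eta'$ and $\eta''$ do not depend on $c$. By \eqref{eq:vertical}, the increment $\sigma(c):=t_{k+1}-t_k$ equals
\[
\sigma(c)=\frac{A(\eta'+c\,\eta'')}{At_k+b_k-c\,\ell_k}.
\]
This is continuous on $[0,1]$, with values in $(0,1]$. Thus $A\sigma(c)^2/c$ tends to infinity as $c\to0$, and is at most $1\le J$ at $c=1$. Choose $c$ so that
\begin{equation}\label{eq:flat}
A\,\sigma(c)^2/c=J .
\end{equation}
After this step, $t_k<t_{k+1}\le2J$.

\emph{The lifting steps.} In each of the next $m-1$ steps take $e_i=0$ and $c_i=1$, so that $\omega=1$. The flat pair is still in memory, and all newer pairs have $g=1$. By \eqref{eq:eta} it contributes exactly $\sigma(c)^2/c$ to $\eta$. As long as all ratios so far are at most $T$, the other terms contribute at most $mT^2$. By \eqref{eq:flat}, $J\le A\eta\le J+1$. The denominator in \eqref{eq:vertical} lies in $[1,3]$, so
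\[
J/3\le t_{i+1}-t_i\le2J .
\]
By induction over these steps, all ratios stay below $2J+2(m-1)J=T$. Since $m\ge2$, there is at least one lifting step, and the last ratio is at least $J/3$. In the flat and lifting steps, \eqref{eq:vertical} also gives $(d_{i+1})_2\ge1$.

\emph{The drop step.} Let $i$ be the last index of the cycle, so $t:=t_i\in[J/3,T]$. Take $c_i=1$ and $a_{i+1}=A':=A_{\nu+1}$, that is, $e_i=(A-A')/\ell_i$. Using $\ell_i\le1$, $\ell_i=r_i/t$ and \eqref{eq:A},
\[
A'\le e_i\le\frac{AT}{\underline r}\le\frac1{12(m+3)T^2}.
\]
Hence $1\le\rho_i\le2$ and $\omega\le2$. The memory now holds the $m-1$ lifting pairs and this pair, but not the flat pair. So $\eta\le(m-1)T^2+2(1+T^2)\le(m+3)T^2$. In \eqref{eq:drop} we get
\[
0\le X\le\eta\,e_i\le\tfrac1{12}\le\tfrac t4,\qquad Xe_i\le\tfrac14 .
\]
Therefore $(d_{i+1})_2\ge1/2$ and $t_{i+1}\in[3t/5,\,t]$. This gives $g_i\in(0,1]$ and $t_{i+1}\ge J/5$. All ratios so far are at most $T\le J_{\nu+1}$, which completes the induction.

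\paragraph{Consequences.}
The entries of $x_k$ increase to a finite limit $(u_\infty,w_\infty)$. The entries of $v_k$ are positive and nonincreasing, with $a_k\to0$ and $b_k\to b_\infty\ge1$.

The ratio does not decrease within a cycle. So for $k$ in cycle $\nu\ge2$, (I1) gives $b_k/t_k\le10/J_{\nu-1}\le10\,r_k$. Also $a_k\le r_k$ for all $k\ge1$, by \eqref{eq:A}. Hence
\begin{equation}\label{eq:C0}
C_0:=\sup_{k\ge1}\frac{a_k+b_k/t_k}{r_k}<\infty .
\end{equation}

\subsection{The Function and the Line Search}

Set $\varphi'(u_k)=-a_k$ and $\psi'(w_k)=-b_k$, and interpolate linearly between consecutive points. Let both derivatives equal $-4$ to the left of $1$. Beyond the limit point put
\[
\varphi'(u)=\Lambda(u-u_\infty)\quad(u\ge u_\infty),\qquad
\psi'(w)=-b_\infty+(w-w_\infty)\quad(w\ge w_\infty),
\]
where $\Lambda:=5C_0/(1-\beta)^2$. Both derivatives are continuous and nondecreasing. Their slopes on the interpolation intervals are $(a_k-a_{k+1})/r_k\le1$ and $c_k\le1$. So $f$ is convex and $\nabla f$ is Lipschitz. It is coercive, since each of its two summands grows quadratically to the right and linearly to the left.

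We check by induction that Algorithm~\ref{alg:owl} generates the points $x_k$. Suppose it has reached $x_k$. Then $v(x_k)=(a_k,b_k)$ and the direction is $d_k$. Both vectors are positive, so $p_k=d_k$ and $x_k(\alpha)=x_k+\alpha d_k$.

\emph{The step size $\alpha_k$ is accepted.} The derivatives are affine between consecutive iterates, so $D(\alpha_k)=\frac12s_k^\top y_k$. Entrywise $y_k\le v_k$, and hence $D(\alpha_k)\le\frac12G(\alpha_k)\le(1-\gamma)G(\alpha_k)$.

\emph{All larger trial steps are rejected.} For $k=0$ there are none. Let $k\ge1$ and $\alpha\ge\alpha_k/\beta$. The trial step in $u$ has length $r\ge r_k/\beta>R_k$. Since $\sum_{i>k}r_i\le\frac{1-\beta}{3}R_k$,
\[
u_\infty-u_k\le\beta r+\tfrac{1-\beta}{3}\,r .
\]
So the trial point passes $u_\infty$ by at least $\frac23(1-\beta)r$, and
\[
D(\alpha)\ge\int_{u_k}^{u_k+r}\big(\varphi'(u)-\varphi'(u_k)\big)\,du\ge\tfrac29\Lambda(1-\beta)^2r^2>C_0r^2 .
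\]
On the other hand, \eqref{eq:C0} gives $G(\alpha)=r(a_k+b_k/t_k)\le C_0r^2$. Thus $D(\alpha)>G(\alpha)$, and $\alpha$ is rejected by Lemma~\ref{lem:basic}(b).

The algorithm therefore follows the constructed trajectory, and $s_k^\top y_k=\ell_k^2\rho_k>0$ for all $k$. Finally,
\[
F(x_k)\ge F(u_\infty,w_\infty)=F(u_\infty,w_\infty+b_\infty)+\tfrac12b_\infty^2\ge F^\star+\tfrac12 .
\]
This proves Theorem~\ref{thm:counter}. \qed

\end{document}
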